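# Geometric ergodicity of affine processes on cones from one short step of the Riccati flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the geometric ergodicity theorems of Mayerhofer, Stelzer and Vestweber for affine processes on proper cones. Both Lyapunov inequalities, exponential and polynomial, are read off the Laplace transform at one small time. No spectral theory on cones, extended generator or stochastic calculus is needed. The proof also settles the first-moment case that those authors conjectured.

## 1. Statement and background

### Setting

Let $K$ be a closed convex cone in a finite-dimensional Euclidean space $V$, with $K\cap(-K)=\{0\}$ and $K-K=V$. Let $K^*$ be its dual cone. Write $u\preceq v$ if $v-u\in K^*$, and $u\prec v$ if $v-u$ lies in the interior of $K^*$. Put $e_u(x)=e^{-\langle u,x\rangle}$.

An *affine process* is a stochastically continuous Markov process $X$ on $K$, possibly with finite lifetime, whose semigroup satisfies
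$$P_te_u(x)=e^{-\phi(t,u)-\langle\psi(t,u),x\rangle}\qquad(t\ge0,\ u\in K^*,\ x\in K).\tag{1}$$
Since $P_te_u\le1$, we have $\phi\ge0$ and $\psi\in K^*$.

We import one result on affine processes: the structure theorem that defines their parameters [1, Theorem 2.4]. It says that $X$ is Feller (we take a càdlàg version) and that
$$\partial_t\phi=F(\psi),\qquad \partial_t\psi=R(\psi),\qquad \phi(0,u)=0,\qquad\psi(0,u)=u.\tag{2}$$
As in [11], we assume that the killing parameters vanish. Then
$$\begin{aligned}
F(u)&=\langle b,u\rangle+\int_K\big(1-e^{-\langle u,\xi\rangle}\big)\,m(d\xi),\\
R(u)&=-\tfrac12Q(u,u)+B^\top u+\int_K\big(1-e^{-\langle u,\xi\rangle}-\langle u,\chi(\xi)\rangle\big)\,\mu(d\xi).
\end{aligned}\tag{3}$$
Here $b\in K$, $Q$ is bilinear, $B$ is linear, and $\chi$ is bounded, continuous and equal to the identity near $0$. The positive measure $m$ integrates $\|\xi\|\wedge1$. The $K^*$-valued measure $\mu$ integrates $\|\xi\|^2\wedge1$.

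Put $N_x=m+\langle x,\mu\rangle$. Fix $x_0\in K^\circ$ and let $N=N_{x_0}$. Every $N_x$, and also the variation of $\mu$, is bounded by a multiple of $N$. In particular, integrability with respect to $N$ does not depend on the choice of $x_0\in K^\circ$.

The standing hypotheses are those of [11].

**(I)** *$X$ is aperiodic and $\nu$-irreducible, where $\operatorname{supp}\nu$ has nonempty interior.*

To spell this out, call a Borel set $D$ *accessible* if $\int_0^\infty P_t(x,D)\,dt>0$ for all $x$. Irreducibility means that sets of positive $\nu$-measure are accessible. Aperiodicity means that there are an accessible set $S_0$, a nonzero measure $\alpha$ and times $t_0,t_1$ such that
$$P_{t_0}(x,\cdot)\ge\alpha,\qquad P_t(x,S_0)>0\qquad(x\in S_0,\ t\ge t_1).\tag{4}$$

**(S)** *For some $\eta\succ0$ we have $A\eta\prec0$, where*
$$Au=B^\top u+\int_K\langle u,\xi-\chi(\xi)\rangle\,\mu(d\xi).$$

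This includes convergence of the integral for $u=\eta$, and hence for all $u$. For $x\in K$ we write $|x|=\langle\eta,x\rangle$, which is comparable to $\|x\|$. For a signed measure $\sigma$, put $\|\sigma\|_W=\sup_{|g|\le W}|\int g\,d\sigma|$. The constant $C$ may change from line to line.

**Theorem.** *Assume (I) and (S), and consider the following two cases.*

* **(P)** *$\int_{|\xi|\ge1}|\xi|^p\,N(d\xi)<\infty$ for some real $p\ge1$. Put $W(x)=1+|x|^p$.*
* **(E)** *$\int_{|\xi|\ge1}e^{a|\xi|}\,N(d\xi)<\infty$ for some $a>0$. Put $W(x)=e^{h|x|}$, with $h>0$ sufficiently small.*

**(a)** *In either case $X$ is conservative and positive Harris recurrent. It has a unique invariant probability $\pi$, with $\pi(W)<\infty$, and for some $C,\kappa>0$,*
$$\|P_t(x,\cdot)-\pi\|_W\le Ce^{-\kappa t}W(x)\qquad(t\ge0,\ x\in K).\tag{5}$$

**(b)** *In case (E), for every $v\preceq h\eta$ the system (2) with $u=-v$ has a global solution, and*
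$$\int_Ke^{\langle v,x\rangle}\,\pi(dx)=\exp\Big(-\int_0^\infty F(\psi(s,-v))\,ds\Big).\tag{6}$$

**(c)** *Suppose that $\mathbb E^{x_0}e^{\langle\eta,X_t\rangle}<\infty$ for some $x_0\in K^\circ$ and all $t\ge0$. Then (E) holds for every $a\in(0,1)$. Thus (a) and (b) apply, and $\int_{\|\xi\|\ge1}e^{\langle v,\xi\rangle}N_x(d\xi)<\infty$ for all $v\prec\eta$ and $x\in K$.*

This contains the main results of [11]: Theorem 3.1 and Corollary 3.2 (exponential moments), and Theorem 3.6 (moments of order $p\ge2$).

Two clauses of Theorem 3.1 there are false as printed, and are corrected above. It asserts the last conclusion of (c) for all $v\preceq\eta$, including $v=\eta$. It also integrates over $K\setminus\{0\}$ in (6). Appendix B gives a counterexample to both.

### Previous work

The only earlier proof I know for general cones is the original one of Mayerhofer, Stelzer and Vestweber [11]. It uses:

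* a spectral criterion for quasimonotone maps, derived from the Krein–Rutman theorem, together with Lyapunov's stability theorem;
* the exponential moment theorem of Keller-Ressel and Mayerhofer [10];
* a characterization of conservativeness, and arguments placing the test functions in the domain of the extended generator;
* the theory of polynomial processes [2];
* the continuous-time drift theorem of Down, Meyn and Tweedie [3], and the theory of petite sets [12].

Weaker moment assumptions are known to suffice in special settings. On $\mathbb R_+^m\times\mathbb R^n$, Zhang and Glynn [14] and Friesen, Jin, Kremer and Rüdiger [7] prove total variation convergence under nondegeneracy assumptions on the diffusion. Chen and Li [8] treat $\mathbb R_+\times\mathbb R$ by coupling. On positive semidefinite matrices, [6] gives exponential rates in Laplace and Wasserstein distances. None of these contains the theorem above.

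### What is new

The proof below uses none of the five listed ingredients. Its idea is that $A=DR(0)$, so (S) says in which direction the Riccati flow initially moves small multiples of $\eta$. Through (1), this gives a Lyapunov inequality for $P_\tau$ at one small time $\tau$. The long-time behaviour of the flow is then a consequence and needs no separate analysis.

Besides the structure theorem, we use smooth and analytic dependence of ODE solutions on initial data, the theorems of Baire and Banach, and Landau's theorem on Laplace transforms. The passage from the Lyapunov inequality to ergodicity is proved in full. The case $p=1$, conjectured in [11, Remark 3.7], needs no extra work.

Several techniques are borrowed. Differentiating the Riccati flow to obtain moments appears in [4, 6], and analytic continuation of (1) in [4, 5]. The sign of $R(-h\eta)$ is also used in [11], there inside the generator. Section 3 adapts the Baire argument of [12, Chapter 6] and the weighted-norm argument of Hairer and Mattingly [9].

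## 2. The Lyapunov inequality

We show that $X$ is conservative and that, for some $\tau>0$,
$$P_tW\le CW\quad(0\le t\le\tau),\qquad\limsup_{|x|\to\infty}\frac{P_\tau W(x)}{W(x)}<1.\tag{D}$$

### Case (P)

Let $k=\lfloor p\rfloor$. Choose a smooth function $\zeta$ on $\mathbb R$, bounded together with each of its derivatives, with $\zeta(r)=e^{-r}$ for $r\ge0$. Replace $e^{-\langle u,\xi\rangle}$ by $\zeta(\langle u,\xi\rangle)$ in (3).

This extends $F$ and $R$ from $K^*$ to $C^k$ functions on $V$. Indeed, locally uniformly in $u$, the integrands and their first $k$ derivatives in $u$ are $O(|\xi|^k)$ at infinity. Near $\xi=0$ they are $O(|\xi|)$ for $F$ and $O(|\xi|^2)$ for $R$.

We have $F(0)=0$, $R(0)=0$ and $DR(0)=A$. Uniqueness for (2) gives $\psi(t,0)=0$ and $\phi(t,0)=0$. Hence $P_t1=1$, so $X$ is conservative.

Since $\eta\succ0$ and $A\eta\prec0$, we can choose $\tau>0$ so that
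$$0\prec e^{tA}\eta\prec\eta\qquad(0<t\le\tau).\tag{7}$$
The flow $(\phi,\psi)$ is $C^k$ near $[0,\tau]\times\{0\}$, and $D_u\psi(t,0)=e^{tA}$. Differentiate
$$\mathbb E^xe^{-z|X_t|}=\exp\big(-\phi(t,z\eta)-\langle\psi(t,z\eta),x\rangle\big)$$
$k$ times in $z>0$ and let $z\downarrow0$, using monotone convergence on the left. Every derivative of the exponent is affine in $x$. So the result is a polynomial in $x$, and only the $k$-th power of the first derivative contributes to degree $k$. Uniformly in $t\le\tau$, we get
$$\mathbb E^x|X_t|^k=\langle e^{tA}\eta,x\rangle^k+O\big((1+|x|)^{k-1}\big).$$
By (7), $0\preceq e^{\tau A}\eta\preceq\theta\eta$ for some $\theta<1$. This proves (D) for integer $p$, the case treated by the polynomial-process argument of [11]. Appendix A covers non-integer $p$.

### Case (E)

Since (E) implies (P), $X$ is conservative. We use the following classical fact.

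**Landau's theorem** [13, Chapter II, Theorem 5b]. *Let $\sigma$ be a positive measure on $[0,\infty)$, and let $g$ be real-analytic on an open interval $I$. If $\int e^{-zr}\sigma(dr)=g(z)$ on a nonempty open subinterval, then the integral converges and equals $g(z)$ on all of $I$.*

This is the usual statement that the abscissa of convergence is a singular point, combined with the identity theorem.

Under (E), the unmodified formulas (3) are real-analytic on the open set $U=\{u:u\succ-a\eta\}\supset K^*$. For $u\in U$, let $(\phi,\psi)(\cdot,u)$ be the maximal solution of (2) with $\psi$ in $U$. By uniqueness this agrees with the earlier notation on $K^*$.

**Lemma.** *Under (E), formula (1) holds for every $u\in U$ as long as the solution exists.*

*Proof.* Let $S\subset U$ be compact. For all $t$ below some $\delta>0$, the flow is defined and analytic in the initial point near the compact set $S+[0,2a]\eta\subset U$.

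Fix $u\in S$ and such a $t$. The function $z\mapsto P_te_{u+z\eta}(x)$ is the Laplace transform of a positive measure, namely the image of $e_u(y)P_t(x,dy)$ under $y\mapsto|y|$. For $a<z<2a$ we have $u+z\eta\in K^*$, so (1) holds at $u+z\eta$. By Landau's theorem it holds at $z=0$ too.

Now take for $S$ a compact piece of a trajectory, and concatenate steps shorter than $\delta$ by the semigroup property. ∎

We have $R(-h\eta)=-hA\eta+O(h^2)\succ0$ for all small $h\in(0,a)$. Fix such an $h$. By (2) there is $\tau>0$ with
$$\psi(t,-h\eta)\succ-h\eta\qquad(0<t\le\tau).\tag{8}$$
For $W=e_{-h\eta}$, the Lemma gives
$$\frac{P_tW(x)}{W(x)}=\exp\big(-\phi(t,-h\eta)-\langle\psi(t,-h\eta)+h\eta,x\rangle\big).$$
By (8) this is bounded on $[0,\tau]\times K$, and for $t=\tau$ it tends to $0$ as $|x|\to\infty$. This proves (D).

## 3. Proof of (a)

This section uses only (I), (D), conservativeness and the Feller property.

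**Step 1: minorization.** *For every compact $S\subset K$ and all sufficiently large $t$, there is $\varepsilon>0$ such that $P_t(x,\cdot)\ge\varepsilon\alpha$ for all $x\in S$.*

Let $\sigma$ be a nonzero finite positive measure. Since $S_0$ is accessible, $\sigma P_s(S_0)>0$ for some $s$. By (4),
$$\sigma P_t\ \text{ dominates a positive multiple of }\alpha\text{, for each sufficiently large }t.\tag{9}$$

Taking $\sigma=\delta_x$ shows that the sets $D_{n,j}=\{x:P_n(x,\cdot)\ge\alpha/j\}$, for $n,j\in\mathbb N$, cover $K$. They are closed by the Feller property, because the inequality can be tested on nonnegative functions in $C_c(K)$. By Baire's theorem, some $D_{n,j}$ contains a nonempty open set $O\subset\operatorname{supp}\nu$. As $\nu(O)>0$, the set $O$ is accessible.

Given $x$, choose $s$ and $\delta>0$ with $P_s(x,O)>\delta$. By the Feller property, $P_s(y,O)>\delta$ for all $y$ near $x$. For these $y$ we have $P_{s+n}(y,\cdot)\ge\delta\alpha/j$. By (9) with $\sigma=\alpha$, a bound of this form holds on the same neighbourhood at every sufficiently large time. Finitely many such neighbourhoods cover $S$.

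**Step 2: contraction.** By (D), $P_\tau W\le\theta W+C$ for some $\theta\in(0,1)$. Iterating, we find $L>0$ with $P_{n\tau}W\le\theta^nW+L$ for all $n$. It follows that $P_tW\le CW$ for all $t\ge0$.

Normalize $\alpha$ to a probability. The set $\{W\le8L\}$ is compact, so for a large multiple $T$ of $\tau$ and some $\varepsilon>0$,
$$P_TW\le\tfrac12W+L,\qquad P_T(x,\cdot)\ge\varepsilon\alpha\quad\text{if }W(x)\le8L.$$

Put $M=L/\varepsilon$ and $w=M+W$. Given $x,y$, let $s=W(x)+W(y)\ge2$. Then
$$\|P_T(x,\cdot)-P_T(y,\cdot)\|_w\le P_Tw(x)+P_Tw(y)\le 2M+\tfrac12s+2L.$$
If $s>8L$, then $2L<s/4$. If $s\le8L$, cancelling the common part $\varepsilon\alpha$ of the two measures improves the bound by at least $2\varepsilon M=2L$. In both cases
$$\|P_T(x,\cdot)-P_T(y,\cdot)\|_w\le2M+\tfrac34s\le\rho\,\big(w(x)+w(y)\big),\qquad\rho=\frac{2M+3/2}{2M+2}<1.$$

Let $\sigma=\sigma_+-\sigma_-$ be the Jordan decomposition of a nonzero signed measure of total mass zero. Integrating the last bound against $\sigma_+(dx)\sigma_-(dy)/\sigma_+(K)$ gives
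$$\|\sigma P_T\|_w\le\rho\|\sigma\|_w.$$
So $P_T$ is a strict contraction of the complete metric space of probabilities that integrate $W$. Let $\pi$ be its fixed point. Each $\pi P_t$ is also a fixed point, so $\pi P_t=\pi$.

For $t=nT+r$ with $0\le r<T$,
$$\|P_t(x,\cdot)-\pi\|_w\le\rho^n\|P_r(x,\cdot)-\pi\|_w\le C\rho^nW(x).$$
This proves (5). By dominated convergence, every invariant probability equals $\pi$.

**Step 3: Harris recurrence.** Let $\pi(D)>0$ and $f=1_D-\pi(D)$. By the Markov property and (5),
$$\big|\mathbb E^x[f(X_s)f(X_{s+t})]\big|\le Ce^{-\kappa t}P_sW(x)\le Ce^{-\kappa t}W(x).$$
Hence $t^{-1}\int_0^t1_D(X_s)\,ds\to\pi(D)$ in $L^2(\mathbb P^x)$. So, from every starting point, the total time spent in $D$ is almost surely infinite. ∎

## 4. Proof of (b) and (c)

**Proof of (b).** Let $u=-v\succeq-h\eta$. Then $e_{u+h\eta}\le e_u\le e_{-h\eta}$. Apply $P_t$, use the Lemma, and compare the linear parts of the exponents. Together with (8) this gives
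$$-h\eta\preceq\psi(t,-h\eta)\preceq\psi(t,u)\preceq\psi(t,u+h\eta)$$
for all $t\le\tau$ at which $\psi(t,u)$ exists. The last term is bounded on $[0,\tau]$, because $u+h\eta\in K^*$.

Order intervals are compact, so $\psi(t,u)$ stays in a compact subset of $U$. It therefore exists up to time $\tau$, and $\psi(\tau,u)\succeq-h\eta$. By iteration it exists for all time.

Since $e_u\le W$, the Lemma and (5) give
$$\pi(e_u)=\lim_{t\to\infty}P_te_u(0)=\lim_{t\to\infty}\exp\Big(-\int_0^tF(\psi(s,u))\,ds\Big).$$
The left side is finite and positive, so the integral converges and (6) holds. ∎

**Proof of (c).** By stochastic continuity, $P_t(x_0,K^\circ)>0$ for small $t$, and the finite function $t\mapsto P_te_{-\eta}(x_0)$ is lower semicontinuous. By Baire's theorem, this function is bounded on some nondegenerate interval $[s_1,s_2]$ of such small times. The measure $G=\int_{s_1}^{s_2}P_t(x_0,\cdot)\,dt$ thus satisfies
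$$G(K^\circ)>0,\qquad\int e^{|y|}\,G(dy)<\infty.$$

For $u\succ0$, differentiate the identity $P_{t+s}e_u=e^{-\phi(s,u)}P_te_{\psi(s,u)}$ at $s=0$, and integrate over $t\in[s_1,s_2]$. This gives
$$P_{s_2}e_u(x_0)-P_{s_1}e_u(x_0)=-\int\big(F(u)+\langle R(u),y\rangle\big)e_u(y)\,G(dy).$$
Take $u=z\eta$ with $z>0$. By (3),
$$-F(z\eta)-\langle R(z\eta),y\rangle=\int_{|\xi|\ge1}e^{-z|\xi|}N_y(d\xi)+H(z,y),$$
where $H$ is affine in $y$ with coefficients that are entire in $z$. Therefore
$$\int\!\!\int_{|\xi|\ge1}e^{-z(|y|+|\xi|)}N_y(d\xi)\,G(dy)
=P_{s_2}e_{z\eta}(x_0)-P_{s_1}e_{z\eta}(x_0)-\int H(z,y)e^{-z|y|}\,G(dy).$$

The right side is analytic for $z>-1$. The left side is the Laplace transform of a positive measure. By Landau's theorem it is finite at $z=-a$ for each $a\in(0,1)$. Since $G(K^\circ)>0$, we get $\int_{|\xi|\ge1}e^{a|\xi|}N_y(d\xi)<\infty$ for some $y\in K^\circ$, which is (E).

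Finally, every $v\prec\eta$ satisfies $v\preceq a\eta$ for some $a\in(0,1)$. ∎

## Appendix A. Non-integer moments

We prove (D) when $k<p<n=k+1$, keeping the notation of case (P). Primes denote $z$-derivatives of $\phi(t,z\eta)$ and $\psi(t,z\eta)$, and $t\le\tau$ throughout.

Fix $\varepsilon\in(0,\tfrac12)$. By (7) there are $\delta,c_0>0$ such that, for $0<z\le\delta$, the derivatives of order at most $k$ are bounded and
$$c_0\eta\preceq(1-\varepsilon)e^{tA}\eta\preceq\psi'\preceq(1+\varepsilon)e^{tA}\eta.$$
In particular $\psi\succeq c_0z\eta$. So $F$ and $R$ are smooth along these trajectories, and their $n$-th derivatives there are $O(\Lambda(z))$, where
$$\Lambda(z)=1+\int_{|\xi|\ge1}|\xi|^ne^{-c_0z|\xi|}\,N(d\xi).$$
Differentiating (2) $n$ times gives $\partial_t\psi^{(n)}=DR(\psi)\psi^{(n)}+O(\Lambda(z))$, and similarly for $\phi$. By Gronwall's inequality, $\psi^{(n)}$ and $\phi^{(n)}$ are $O(\Lambda(z))$.

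Put $r=\langle e^{tA}\eta,x\rangle$. Differentiating (1) $n$ times, as in Section 2, gives
$$\mathbb E^x\big[|X_t|^ne^{-z|X_t|}\big]\le(1+\varepsilon)^nr^ne^{-(1-\varepsilon)rz}+C\Lambda(z)(1+|x|)^k\qquad(0<z\le\delta).$$
For $z>\delta$ the left side is at most $Cz^{-n}$.

Now integrate against $z^{n-p-1}dz$, using
$$\int_0^\infty z^{n-p-1}y^ne^{-zy}\,dz=\Gamma(n-p)\,y^p\qquad(y\ge0).$$
This identity and (P) also show that $\int_0^\delta z^{n-p-1}\Lambda(z)\,dz<\infty$. We obtain
$$\mathbb E^x|X_t|^p\le(1+\varepsilon)^n(1-\varepsilon)^{p-n}\langle e^{tA}\eta,x\rangle^p+C_\varepsilon(1+|x|)^k.$$
Since $k<p$, (D) follows from (7) when $\varepsilon$ is small. ∎

## Appendix B. The two corrections are necessary

On $K=\mathbb R_+$ consider
$$dX_t=-2X_t\,dt+\sqrt{2X_t}\,d\beta_t+dJ_t.$$
Here $\beta$ is a Brownian motion, and $J$ is an independent compound Poisson process with Lévy measure $m(d\xi)=\xi^{-1/2}e^{-\xi}\,d\xi/\Gamma(\tfrac12)$. Then
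$$R(u)=-2u-u^2,\qquad F(u)=1-(1+u)^{-1/2}.$$
Condition (S) holds with $\eta=1$, and (E) holds for every $a\in(0,1)$.

Between jumps, $X$ is a Feller branching diffusion. Started at a positive point, that diffusion has at each positive time an atom at $0$ and a positive density on $(0,\infty)$. Consider the event that exactly one jump occurs before time $t>0$. It shows that every $P_t(x,\cdot)$ charges $\{0\}$ and every set of positive Lebesgue measure. So (I) holds with $S_0=\{0\}$.

*The endpoint in (c).* The function $q=-\psi$ solves $\dot q=q^2-2q$, and the solution starting at $1$ is $1-\tanh t$. Apply the Lemma at $u=-v$ and let $v\uparrow1$. By monotone convergence,
$$\mathbb E^xe^{X_t}=\exp\Big(x(1-\tanh t)+\int_0^t\big((\tanh s)^{-1/2}-1\big)\,ds\Big)<\infty.$$
So all hypotheses of [11, Theorem 3.1] hold with $\eta_0=1$, yet $\int_1^\infty e^\xi\,m(d\xi)=\infty$. The endpoint claim in [11] is inherited from [10, Theorem 2.14(a)], which we have not used.

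*The domain of integration in (6).* Substitute $y=\psi(s,-v)$ in (6) and let $v\to-\infty$. This gives
$$\pi(\{0\})=\exp\Big(-\int_0^\infty\frac{F(y)}{2y+y^2}\,dy\Big)>0.$$
So (6) with $K\setminus\{0\}$ in place of $K$ fails already at $v=0$.

## References

1. C. Cuchiero, M. Keller-Ressel, E. Mayerhofer, J. Teichmann, *Affine processes on symmetric cones*, J. Theoret. Probab. 29 (2016), 359–422.
2. C. Cuchiero, M. Keller-Ressel, J. Teichmann, *Polynomial processes and their applications to mathematical finance*, Finance Stoch. 16 (2012), 711–740.
3. D. Down, S. Meyn, R. Tweedie, *Exponential and uniform ergodicity of Markov processes*, Ann. Probab. 23 (1995), 1671–1691.
4. D. Duffie, D. Filipović, W. Schachermayer, *Affine processes and applications in finance*, Ann. Appl. Probab. 13 (2003), 984–1053.
5. D. Filipović, E. Mayerhofer, *Affine diffusion processes: theory and applications*, Radon Ser. Comput. Appl. Math. 8 (2009).
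6. M. Friesen, P. Jin, J. Kremer, B. Rüdiger, *Ergodicity of affine processes on the cone of symmetric positive semidefinite matrices*, arXiv:1905.06111.
7. M. Friesen, P. Jin, J. Kremer, B. Rüdiger, *Regularity of transition densities and ergodicity for affine jump-diffusion processes*, arXiv:2006.10009.
8. S. Chen, Z. Li, *Ergodic and strong Feller properties of affine processes*, arXiv:2104.12065.
9. M. Hairer, J. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.
10. M. Keller-Ressel, E. Mayerhofer, *Exponential moments of affine processes*, Ann. Appl. Probab. 25 (2015), 714–752.
11. E. Mayerhofer, R. Stelzer, J. Vestweber, *Geometric ergodicity of affine processes on cones*, Stochastic Process. Appl. 130 (2020), 4141–4173. Statements and numbering refer to arXiv:1811.10542.
12. S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
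13. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
14. X. Zhang, P. Glynn, *Affine jump-diffusions: stochastic stability and limit theorems*, arXiv:1811.00122.
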